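\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{Finite-time blow-up in the Skyrme and Faddeev models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study singularity formation for maps $U:\R^{1+d}\to\Sph^n$ $(d\ge1,\ n\ge2)$ governed by the Skyrme Lagrangian. This includes the $(3+1)$-dimensional Skyrme model and the Faddeev model. We construct smooth data, constant outside a ball, whose solution remains smooth and hyperbolic until a finite time $T$, at which $\norm{\nabla U}_{L^\infty}$ diverges like $(T-t)^{-1}$. Hence the large-data global regularity known for equivariant maps fails for general maps. Moreover, any smooth hyperbolic data can be made to blow up by a modification that is supported in an arbitrarily small ball and is arbitrarily small in $H^s\times H^{s-1}$, $s<\frac d2+1$. In particular, blow-up occurs in every topological sector, and at arbitrarily small energy.
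\end{abstract}

\section{Introduction}

Skyrme \cite{Sk} proposed to describe nucleons as solitons of a pion field with values in $\Sph^3$. The simplest equation for such a field, the wave map equation, has no static solitons in three space dimensions, and its solutions can collapse in finite time \cite{Sh}. Skyrme's model contains an additional quartic term which opposes collapse. Faddeev \cite{Fa} later used the same Lagrangian with target $\Sph^2$, where the solitons are knots.

Let $\eta=\operatorname{diag}(-1,1,\dots,1)$ be the Minkowski metric, which we use to raise indices. For $U:\R^{1+d}\to\Sph^n\subset\R^{n+1}$, put $S_{\mu\nu}=\p_\mu U\cdot\p_\nu U$, and let $S$ be the matrix $(S^\mu{}_\nu)$. In suitable units the Lagrangian is $-\mathcal L$, where
\[
\mathcal L=\tfrac12\,\p_\mu U\cdot\p^\mu U+\tfrac14\,(\p_\mu U\wedge\p_\nu U)\cdot(\p^\mu U\wedge\p^\nu U).
\]
The associated Cauchy problem is
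\begin{equation}\label{SK}
\left\{
\begin{aligned}
&\p_\mu\left(P^{\mu\nu}\p_\nu U\right)+\left(P^{\mu\nu}S_{\mu\nu}\right)U=0,\qquad P^{\mu\nu}:=(1+\tr S)\,\eta^{\mu\nu}-S^{\mu\nu},\\
&U(0,x)=U_0(x),\quad \p_tU(0,x)=U_1(x),
\end{aligned}
\right.
\end{equation}
and the conserved energy is
\[
E=\frac12\int_{\R^d}\Big(|\p_tU|^2+|\nabla U|^2+\sum_{0\le\mu<\nu\le d}|\p_\mu U\wedge\p_\nu U|^2\Big)\,dx.
\]
The Skyrme model is the case $d=n=3$, and the Faddeev model is the case $n=2$, $d\in\{2,3\}$.

We prove that smooth solutions of \eqref{SK} can become singular in finite time, for all $d\ge1$ and $n\ge2$. The first derivatives of $U$ diverge, and the equation is hyperbolic at every earlier time. We begin with the results that frame this question.

\subsection{Previous works}
Most of the theory of \eqref{SK} concerns equivariant maps, for which the system becomes a scalar equation. For the Skyrme model, Geba, Nakanishi and Rajeev \cite{GNR} proved global existence and scattering for small equivariant data in critical Besov spaces. Li \cite{Li} proved global regularity for equivariant data of arbitrary size, and Geba and Grillakis \cite{GG1} lowered the regularity required of the data. For the equivariant Faddeev model in $2+1$ dimensions, large-data global regularity is due to Creek \cite{Cr} and to Geba and Grillakis \cite{GG2}. Thus, in the equivariant class and in the physical dimensions, the quartic term does prevent singularities.

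Without symmetry, Lei, Lin and Zhou \cite{LLZ} obtained global solutions of the Faddeev model for small, localized data of high regularity. For large data a new difficulty appears, since \eqref{SK} is not always hyperbolic. Crutchfield and Bell \cite{CB} observed numerical instabilities related to this fact. Wong \cite{Wo} showed that the Skyrme model is regularly hyperbolic, in the sense of Christodoulou \cite{Ch}, as long as the field does not vary too quickly in time, and that hyperbolicity can fail otherwise. See also \cite{Gi} on causality.

The blow-up constructions known to us are in $5+1$ dimensions. They are self-similar or asymptotically self-similar; see Chen, McNulty and Sch\"orkhuber \cite{CMS} for the strong field limit and McNulty \cite{Mc} for the full model. To our knowledge, it has remained open whether smooth hyperbolic data can produce a singularity in the Skyrme or Faddeev model in the physical dimensions.

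\medskip

Our strategy comes from a different subject. For a hyperbolic Keller--Segel system, Na \cite{Na} proved blow-up in two steps. First, in one space dimension, he passed to Riemann invariants, which stay bounded while their derivatives diverge by the argument of Lax \cite{La}. Second, he used the finite speed of propagation to insert this singularity into multi-dimensional data close to an equilibrium. We follow the same two steps, but the first one needs a different mechanism.

\subsection{Main results and Discussion}
The results above lead to the following questions.
\begin{itemize}
\item[\textbf{Q1.}] Do smooth data in the hyperbolic regime always have a global smooth solution?
\item[\textbf{Q2.}] If not, does the solution merely leave the hyperbolic regime, or does it become singular?
\item[\textbf{Q3.}] Can breakdown be excluded by smallness of the energy, or by closeness to a soliton?
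\end{itemize}
We say that $U$ is \emph{hyperbolic} at a point if $\det(I+S)>0$ there. Equivalently, the metric
\[
G_{\mu\nu}:=\eta_{\mu\nu}+S_{\mu\nu}
\]
is Lorentzian. This holds, for instance, whenever $|\p_tU|<1$. We call $(U_0,U_1)$ \emph{admissible} if $U_0:\R^d\to\Sph^n$ and $U_1$ are smooth with all derivatives bounded, $U_0\cdot U_1=0$, and $\inf_{\R^d}\det(I+S)>0$ at $t=0$.

The local theory is essentially known \cite{HKM,Ch,Wo}. We prove the form that we need in Section \ref{sec:lwp}.

\begin{theorem}[Local well-posedness]\label{thm:lwp}
For admissible data there exist $T>0$ and a smooth solution of \eqref{SK} on $[0,T]\times\R^d$ with all derivatives bounded and $\inf\det(I+S)>0$. It is unique among $C^2$ solutions.
\end{theorem}

Our main result answers \textbf{Q1} and \textbf{Q2}.

\begin{theorem}[Finite-time blow-up in $\R^d$]\label{thm:blow}
Let $d\ge1$, $n\ge2$ and $p\in\Sph^n$. There are positive constants $T_0,C_0,C_1,\dots$, depending only on $d$, with the following property. For every $\delta\in(0,1]$, with $T=T_0\delta$, there is a smooth hyperbolic solution $U$ of \eqref{SK} on $[0,T)\times\R^d$ which depends only on $t$ and $|x|$, equals $p$ for $|x|\ge2\delta$, and has admissible data satisfying
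\begin{equation}\label{data}
\norm{\nabla^k(U_0-p)}_{L^\infty}+\delta\norm{\nabla^kU_1}_{L^\infty}\le C_k\,\delta^{1-k}\qquad(k\ge0).
\end{equation}
The map $U$ extends continuously to $t=T$, and the extension is smooth away from the sphere $\{t=T,\ |x|=\delta\}$. Moreover,
\begin{equation}\label{bounded}
\sup_{[0,T)\times\R^d}\left(|\p_tU|+\det(I+S)+\frac1{\det(I+S)}\right)<\infty,
\end{equation}
whereas
\begin{equation}\label{rate}
\lim_{t\to T}\,(T-t)\norm{\nabla U(t)}_{L^\infty(\R^d)}=2\delta.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{bounded} and \eqref{rate}, the Lorentz scalar $\tr S=|\nabla U|^2-|\p_tU|^2$ is unbounded, so the singularity does not depend on the choice of frame. Hyperbolicity degenerates only in the limit at the singular sphere, where two characteristic speeds coalesce. There is no conflict with \cite{Li,GG1,Cr,GG2}: our maps are invariant under rotations of $x$, whereas an equivariant map rotates together with $x$.
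\end{remark}

The Riccati argument of \cite{La,Na} requires genuine nonlinearity, which \eqref{SK} does not have. Indeed, $\mathcal L$ is a quadratic form in the minors of $\p U$, so its third derivative in every rank-one direction vanishes. We use instead the fact that $2\mathcal L=\det(I+S)-1$ for maps of two variables. Up to a constant, the Lagrangian is then the square of the area density of the graph of $U$, as in Schild's action for a string \cite{Sc}. Relativistic strings form cusps when their two null tangent directions meet \cite{EH,NT}, and our singularity is modelled on these cusps.

The difficulty is that the graph is not an extremal surface. It is driven by the gradient of its own area density, and at a cusp this density is a quotient of two vanishing quantities. We take the density as an unknown, together with angles that describe the two null directions and play the role of Riemann invariants. In characteristic coordinates, the resulting system is regular through the cusp. The general idea of unfolding a singularity by such coordinates is well known \cite{Al,BZ}, as is the use of the Cauchy--Kovalevskaya theorem for the unfolded system \cite{CEHL}. This step is carried out in Section \ref{sec:1d}.

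\medskip

The finite speed of propagation allows us to insert the singularity into any given solution.

\begin{theorem}[Finite-time blow-up near any admissible data]\label{thm:dense}
Let $d\ge1$ and $n\ge2$, let $(U_0,U_1)$ be admissible, and let $x_0\in\R^d$ and $1\le s<\frac d2+1$. For every $\epsilon>0$ there are admissible data $(\tilde U_0,\tilde U_1)$, equal to $(U_0,U_1)$ for $|x-x_0|\ge\epsilon$, such that
\[
\|\tilde U_0-U_0\|_{L^\infty}+\|\tilde U_0-U_0\|_{H^s}+\|\tilde U_1-U_1\|_{H^{s-1}}\le\epsilon,\qquad
\|\nabla\tilde U_0\|_{L^\infty}+\|\tilde U_1\|_{L^\infty}\le C,
\]
where $C$ does not depend on $\epsilon$. For some $T<\epsilon$, the corresponding solution is smooth and hyperbolic on $[0,T)\times\R^d$, and it satisfies \eqref{bounded} and \eqref{rate} for some $\delta>0$.
\end{theorem}

\begin{corollary}\label{cor}
In the Skyrme and Faddeev models, finite-time blow-up occurs
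\begin{itemize}
\item[(i)] in every homotopy class of maps that are constant outside a compact set;
\item[(ii)] for data of arbitrarily small energy;
\item[(iii)] for data arbitrarily close, in energy and in $H^s\times H^{s-1}$ with $1\le s<\frac d2+1$, to any smooth static solution with finite energy and bounded derivatives.
\end{itemize}
\end{corollary}

This answers \textbf{Q3} in the negative. Theorems \ref{thm:blow} and \ref{thm:dense} and the corollary are proved in Section \ref{sec:rd}. We do not address whether the singularity is stable under smooth perturbations of the data.

\subsection*{Notation}
Greek indices run from $0$ to $d$, Latin indices run from $1$ to $d$, and repeated indices are summed. We write $\nabla$ for the spatial gradient, $\p$ for the space-time gradient, and $D$ for the covariant derivative along a map. The wedge product is normalized by $|A\wedge B|^2=|A|^2|B|^2-(A\cdot B)^2$. The symbol $A\lesssim B$ stands for $A\le CB$ with a constant $C$.

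\section{Local well-posedness}\label{sec:lwp}

We first derive an energy estimate in light cones and then use it to patch local solutions together.

\subsection{A priori estimates}
For $\psi=(\psi_\mu)$ with $\psi_\mu\in\R^{n+1}$, define
\[
H(\psi)=\psi_\mu\cdot\psi^\mu+\tfrac12\,(\psi_\mu\wedge\p_\nu U-\psi_\nu\wedge\p_\mu U)\cdot(\psi^\mu\wedge\p^\nu U-\psi^\nu\wedge\p^\mu U)=:\psi_\mu\cdot h^{\mu\nu}\psi_\nu,
\]
where the matrices $h^{\mu\nu}=h^{\mu\nu}(\p U)$ satisfy $(h^{\mu\nu})^T=h^{\nu\mu}$. The gradient of $\mathcal L$ with respect to $\p_\mu U$ is $P^{\mu\nu}\p_\nu U$, and its Hessian is $H(\psi)+(\p^\mu U\wedge\p^\nu U)\cdot(\psi_\mu\wedge\psi_\nu)$. The coefficients of the last term are antisymmetric in $\mu,\nu$. Hence the equation in \eqref{SK} reads
\begin{equation}\label{quasi}
h^{\mu\nu}(\p U)\,\p_\mu\p_\nu U+(P^{\mu\nu}S_{\mu\nu})U=0.
\end{equation}

For a vector $Z=\p_t+Z^i\p_i$ we have
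\begin{equation}\label{GZZ}
G(Z,Z)=-1+\sum_i(Z^i)^2+|\p_tU+Z^i\p_iU|^2 .
\end{equation}
From now on $Z$ denotes the minimizer of \eqref{GZZ}. It depends smoothly on $\p U$, and the minimum equals $-\det(I+S)/\det(G_{ij})$. Thus $U$ is hyperbolic exactly when $G(Z,Z)<0$, and in that case $Z$ is timelike for $\eta$. Multiplying $\p_tU$ and $Z^i$ in \eqref{GZZ} by the same factor, we also obtain:
\begin{equation}\label{cut}
\text{if $(U_0,U_1)$ is hyperbolic at a point and $0\le\lambda\le1$, then so is $(U_0,\lambda U_1)$.}
\end{equation}
The pair $(U_0,0)$ is always hyperbolic.

\begin{lemma}\label{lem:pos}
Suppose that $U$ is hyperbolic at a point. Then, at that point:
\begin{itemize}
\item[(i)] $H(\xi\otimes e)\le(\xi_\mu\xi^\mu)|e|^2$ for every $e\in\R^{n+1}$ and every covector $\xi$ with $\xi_\mu\xi^\mu\le0$;
\item[(ii)] $H$ is positive definite on $\{\psi:Z^\mu\psi_\mu=0\}$.
\end{itemize}
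\end{lemma}
\begin{proof}
The form $H$ is Lorentz invariant. For (i) with $\xi$ timelike, we may therefore take $\xi=dt$, and then $H(\xi\otimes e)=-|e|^2-\sum_i|e\wedge\p_iU|^2$. The null case follows by continuity. For (ii), we use the rest frame of $Z$. In it $\psi_0=0$ and $|\p_tU|<1$, so that
\[
H(\psi)\ge\sum_i\left(|\psi_i|^2-|\psi_i\wedge\p_tU|^2\right)\ge(1-|\p_tU|^2)\sum_i|\psi_i|^2. \qedhere
\]
\end{proof}

\begin{lemma}[Finite speed of propagation]\label{lem:fps}
Let $\mathcal C=\{0\le t\le t_1,\ |x-x_0|\le R-t\}$ with $t_1\le R$. Let $U$ be a smooth hyperbolic solution on $\mathcal C$, and let $\tilde U$ be a $C^2$ solution on $\mathcal C$ with the same Cauchy data at $t=0$. Then $U=\tilde U$ on $\mathcal C$. The same is true with the direction of time reversed.
\end{lemma}
\begin{proof}
Let $h$, $H$ and $Z$ be those of $U$, and put $w=U-\tilde U$. By \eqref{quasi}, $|h^{\mu\nu}\p_\mu\p_\nu w|\lesssim|w|+|\p w|$ on $\mathcal C$. Define
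\[
J^\mu=Z^\mu\left(H(\p w)+|w|^2\right)-2\,(Zw)\cdot h^{\mu\nu}\p_\nu w .
\]
The second derivatives of $w$ enter $\p_\mu J^\mu$ only through $-2(Zw)\cdot h^{\mu\nu}\p_\mu\p_\nu w$. Hence $|\p_\mu J^\mu|\lesssim|w|^2+|\p w|^2$.

If $\xi(Z)=1$, then $\psi=\p w-\xi\otimes Zw$ satisfies $Z^\mu\psi_\mu=0$, and
\[
\xi_\mu J^\mu=H(\psi)-H(\xi\otimes Zw)+|w|^2 .
\]
With $\xi=dt$, Lemma \ref{lem:pos} gives $J^0\gtrsim|w|^2+|\p w|^2$. The outward conormal $dt+d|x-x_0|$ of the lateral boundary is null and is positive on $Z$. So the same lemma shows that the outward flux of $J$ is nonnegative. The divergence theorem and Gr\"onwall's inequality now give $w=0$. The last assertion holds because \eqref{SK} is invariant under $t\mapsto-t$.
\end{proof}

\subsection{Existence and Uniqueness}
We use the following case of the theorem of Hughes, Kato and Marsden \cite{HKM}, together with the usual persistence of regularity. Consider a system
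\[
a^{\mu\nu}(z,\p z)\,\p_\mu\p_\nu z=F(x,z,\p z)
\]
whose coefficients are smooth, with all derivatives bounded, and where $F$ has compact support in $x$. Assume that $(a^{\mu\nu})^T=a^{\nu\mu}$ and that $-a^{00}$ and the form $\psi_i\cdot a^{ij}\psi_j$ are uniformly positive definite. Then $C_c^\infty$ data have a smooth solution on a time interval. Its length, and the Sobolev norms of the solution, are controlled by the bounds on the coefficients and on the data.

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
Fix $x_0$ and use stereographic coordinates $z$ centred at $U_0(x_0)$. The normal component of \eqref{quasi} holds for every map into $\Sph^n$. Its tangential component is a system of the above form, whose principal part is the restriction of $H$ to tangent vectors.

Make the change of variables $x^i\mapsto x^i-Z^i(0,x_0)\,t$. By Lemma \ref{lem:pos}, the two positivity conditions then hold in a neighbourhood $\mathcal O$ of the value of $(z,\p z)$ at $(0,x_0)$. We compose the coefficients with a smooth map into a compact subset of $\mathcal O$ which is the identity near that value, and we cut off $F$ and the data in $x$. The quoted theorem applies, and its solution is a hyperbolic solution of \eqref{SK} near $(0,x_0)$.

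Since the data are admissible, we obtain in this way a solution on $\{0\le t\le R/2,\ |x-x_0|\le R-t\}$, with $R>0$ and all bounds independent of $x_0$. If a point lies in two of these sets, then so does its backward light cone. Lemma \ref{lem:fps} therefore shows that the local solutions agree on overlaps. It also gives uniqueness.
\end{proof}

\begin{remark}\label{rmk:uniform}
The time of existence and the bounds depend only on bounds for the derivatives of the data and on $\inf\det(I+S)$. They are also uniform if the target is replaced by a sphere of curvature $K\in(0,1]$. Indeed, its metric in stereographic coordinates is $(1+K|z|^2/4)^{-2}|dz|^2$, which is smooth in $K\in[0,1]$.
\end{remark}

\section{A singular solution in one space variable}\label{sec:1d}

For $K\in[0,1]$, let $\Sigma_K$ be the plane $\mathbb C$ with the metric $(1+K|z|^2/4)^{-2}|dz|^2$, which has curvature $K$. For maps $V$ into $\Sigma_K$, we compute $S$ with this metric, and the equation takes the intrinsic form
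\begin{equation}\label{SKK}
D_\mu\left(P^{\mu\nu}\p_\nu V\right)=0 .
\end{equation}
The parameter $K$ will account for the scale $\delta$ in Theorem \ref{thm:blow}. We write $r=|x|$.

\begin{proposition}\label{prop}
There is $\rho\in(0,\frac14]$ such that, for every $K\in[0,1]$, there is a continuous map $V=V(t,r)$ from $Q=[-\rho,0]\times[1-\rho,1+\rho]$ into $\{|z|\le1\}\subset\Sigma_K$ with the following properties.
\begin{itemize}
\item[(i)] $V$ is smooth on $Q^*=Q\setminus\{(0,1)\}$, and $V(t,|x|)$ solves \eqref{SKK} there. On compact subsets of $Q^*$, all derivatives of $V$ are bounded uniformly in $K$.
\item[(ii)] $\frac12\le\det(I+S)\le2$ and $|\p_tV|\lesssim1$ on $Q^*$.
\item[(iii)] $|t|\max_r|\p_rV(t,r)|\to2$ as $t\to0^-$.
\end{itemize}
\end{proposition}

We first rewrite the equation in characteristic coordinates.

\begin{lemma}\label{lem:null}
Let $V=V(t,r)$ be hyperbolic, and put $\gamma=\sqrt{\det(I+S)}$ and $e^\sigma=r^{d-1}\gamma$. Let $(u,v)$ be local coordinates in the half-plane $r>0$ with $G(\p_u,\p_u)=G(\p_v,\p_v)=0$. Then \eqref{SKK} is equivalent to
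\begin{equation}\label{null}
D_u\left(e^\sigma V_v\right)+D_v\left(e^\sigma V_u\right)=0 .
\end{equation}
\end{lemma}
\begin{proof}
In polar coordinates, only the $(t,r)$ block of $S$ is nonzero. For a $2\times2$ matrix, $(1+\tr S)I-S$ is the adjugate of $I+S$. Hence $P^{\mu\nu}=\gamma^2G^{\mu\nu}$ on this block, where $(G^{\mu\nu})$ is the inverse of $(G_{\mu\nu})$. Also $\sqrt{|\det G|}=\gamma$ in the coordinates $(t,r)$. So \eqref{SKK} becomes
\[
D_\mu\left(e^\sigma\sqrt{|\det G|}\,G^{\mu\nu}\p_\nu V\right)=0,\qquad\mu,\nu\in\{t,r\}.
\]
This equation has the same form in all coordinates. In the coordinates $(u,v)$ it is \eqref{null}.
\end{proof}

We look for $t$, $r$ and $V$ as functions of $(u,v)$. Set
\[
n_a=(\cosh a,\sinh a),\qquad n_a^*=(\sinh a,\cosh a),
\]
and represent tangent vectors of $\Sigma_K$ by complex numbers, using an orthonormal frame along $V$. Our ansatz is
\begin{equation}\label{ansatz}
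(t,r)_u=\alpha\,n_a,\quad V_u=\alpha\,e^{i\theta_+},\qquad\qquad (t,r)_v=\beta\,n_b,\quad V_v=\beta\,e^{i\theta_-}.
\end{equation}
It makes $\p_u$ and $\p_v$ null for $G$. With $\ell=a-b$ and $\vartheta=\theta_+-\theta_-$, it gives
\begin{equation}\label{areas}
G(\p_u,\p_v)=-\alpha\beta\,(\cosh\ell-\cos\vartheta),\qquad\det\frac{\p(t,r)}{\p(u,v)}=-\alpha\beta\sinh\ell .
\end{equation}
Therefore, for $\ell>0$, the area density $\gamma$ is determined by
\begin{equation}\label{ell}
\gamma\sinh\ell=\cosh\ell-\cos\vartheta .
\end{equation}
At a cusp we have $\ell=\vartheta=0$, and \eqref{ell} cannot be solved for $\gamma$. It can, however, be solved for $\ell$. Near $(\vartheta,\gamma)=(0,1)$, the implicit function theorem gives an analytic solution
\begin{equation}\label{ell2}
\ell=\ell(\vartheta,\gamma)=\frac{\vartheta^2}{2\gamma}\left(1+O(\vartheta^2)\right).
\end{equation}

We thus take as unknowns eight real functions
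\[
\alpha,\quad\beta,\quad\chi,\quad\sigma,\quad\theta_+,\quad\theta_-,\quad A,\quad r,
\]
and we \emph{define} $\vartheta=\theta_+-\theta_-$ and
\[
\gamma=e^\sigma r^{1-d},\qquad\ell=\ell(\vartheta,\gamma),\qquad a=\chi+\frac\ell2,\qquad b=\chi-\frac\ell2,\qquad\Gamma=\gamma\cosh\ell-\sinh\ell .
\]
Put $\tau=u+v$ and $y=u-v$, so that $\p_u=\p_\tau+\p_y$ and $\p_v=\p_\tau-\p_y$. We consider the system
\begin{subequations}\label{sys}
\begin{align}
2\alpha_v&=-\alpha\sigma_v-\beta\sigma_u\cos\vartheta,&2\beta_u&=-\beta\sigma_u-\alpha\sigma_v\cos\vartheta,\label{s1}\\
2\alpha\,a_v&=\gamma\alpha\sigma_v-\Gamma\beta\sigma_u,&2\beta\,b_u&=\Gamma\alpha\sigma_v-\gamma\beta\sigma_u,\label{s2}\\
2\alpha\,(\p_v\theta_++A)&=\beta\sigma_u\sin\vartheta,&2\beta\,(\p_u\theta_-+A)&=-\alpha\sigma_v\sin\vartheta,\label{s3}\\
2A_y&=K\alpha\beta\sin\vartheta,&2r_y&=\alpha\sinh a-\beta\sinh b,\label{s4}
\end{align}
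\end{subequations}
with the following data on $y=0$:
\begin{equation}\label{cauchy}
\alpha=\beta=r=1,\qquad\chi=\sigma=A=0,\qquad\theta_\pm=\pm\tfrac12(\tau^2-\tau).
\end{equation}
The form $A\,d\tau$ will be the connection form of the frame. If $\sigma$ were constant and $A$ were zero, then $(a,\theta_+)$ would be constant along one family of characteristics and $(b,\theta_-)$ along the other. In this sense they replace the Riemann invariants of \cite{Na}.

In what follows, $O_k$ denotes a quantity bounded by $C(|\tau|+|y|)^k$. All error terms are uniform in $K$.

\begin{lemma}\label{lem:CK}
The problem \eqref{sys}, \eqref{cauchy} has a solution that is analytic in $(\tau,y,K)$, for $(\tau,y)$ in a neighbourhood of the origin and $K\in[0,1]$. It satisfies
\begin{equation}\label{jets}
\alpha-1,\ \beta-1,\ \gamma-1,\ a,\ b=O_2,\qquad\theta_\pm=O_1,\qquad\vartheta=-\tau+\tau^2+y^2+O_3 .
\end{equation}
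\end{lemma}
\begin{proof}
The system is affine in the first derivatives of the unknowns, with analytic coefficients. We check that it can be solved for the $y$-derivatives at the values that the unknowns take at the origin. There $\alpha=\beta=\gamma=\Gamma=1$ and $\vartheta=0$, and both partial derivatives of $\ell(\vartheta,\gamma)$ vanish by \eqref{ell2}. So \eqref{s2} reduces to $\chi_\tau-\chi_y=-\sigma_y$ and $\chi_\tau+\chi_y=-\sigma_y$, that is,
\begin{equation}\label{incomp}
\chi_y=0,\qquad\sigma_y=-\chi_\tau .
\end{equation}
The equations \eqref{s1}, \eqref{s3} and \eqref{s4} then determine the other six $y$-derivatives. Hence the matrix of coefficients of the $y$-derivatives is invertible at these values, and so also nearby. The Cauchy--Kovalevskaya theorem, with $K$ as a parameter in a compact interval, gives the solution.

By \eqref{cauchy}, the $\tau$-derivatives of $\alpha,\beta,\chi,\sigma,A,r$ vanish at the origin. By \eqref{incomp}, \eqref{s1} and \eqref{s4}, so do their $y$-derivatives. These six functions are therefore constant up to $O_2$. Since $\theta_\pm=O_1$, we also have $\ell=O_2$. This proves the first two assertions in \eqref{jets}.

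Now \eqref{s3} gives $\p_v\theta_+=O_2$ and $\p_u\theta_-=O_2$. Integrating from $y=0$ along these directions, we find
\[
\theta_\pm(\tau,y)=\pm\tfrac12\left((\tau\pm y)^2-(\tau\pm y)\right)+O_3 .
\]
Subtracting the two formulas gives the expansion of $\vartheta$.
\end{proof}

\begin{lemma}\label{lem:int}
Near the origin there are a function $t$ and a map $V$ into $\Sigma_K$, analytic in $(\tau,y,K)$ and vanishing at the origin, such that \eqref{ansatz} and \eqref{null} hold.
\end{lemma}
\begin{proof}
We begin with $(t,r)$. The addition formulas and \eqref{ell} give
\[
n_b+\gamma n_b^*=\cos\vartheta\;n_a+\Gamma n_a^*,\qquad n_a-\gamma n_a^*=\cos\vartheta\;n_b-\Gamma n_b^* .
\]
Let
\[
Y=-\tfrac12\beta\sigma_u\,(n_b+\gamma n_b^*)-\tfrac12\alpha\sigma_v\,(n_a-\gamma n_a^*).
\]
Expanding $Y$ in the basis $n_a,n_a^*$, and using the left-hand equations of \eqref{s1} and \eqref{s2}, we get
\[
Y=\alpha_vn_a+\alpha a_vn_a^*=\p_v(\alpha n_a).
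\]
Expanding it in the basis $n_b,n_b^*$, and using the right-hand equations, we get $Y=\p_u(\beta n_b)$.

Hence $\alpha n_a\,du+\beta n_b\,dv$ is closed. Let $(t,\tilde r)$ be its primitive with value $(0,1)$ at the origin. Then $\tilde r_y=r_y$ by \eqref{s4}. On $y=0$ we have $\alpha=\beta$ and $a=-b$, so $\tilde r_\tau=0=r_\tau$ there. Therefore $\tilde r=r$.

We turn to $V$. Set
\[
\varpi=\alpha e^{i\theta_+}du+\beta e^{i\theta_-}dv,\qquad\omega=A\,d\tau=A\,(du+dv).
\]
From \eqref{s1} and \eqref{s3},
\begin{equation}\label{torsion}
(\p_v+iA)\left(\alpha e^{i\theta_+}\right)=(\p_u+iA)\left(\beta e^{i\theta_-}\right)=-\tfrac12\left(\sigma_v\,\alpha e^{i\theta_+}+\sigma_u\,\beta e^{i\theta_-}\right).
\end{equation}
Since $du\wedge dv=\frac12\,dy\wedge d\tau$, we also have $\operatorname{Re}\varpi\wedge\operatorname{Im}\varpi=-\frac12\alpha\beta\sin\vartheta\;dy\wedge d\tau$. So \eqref{torsion} and \eqref{s4} yield
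\[
d\varpi+i\omega\wedge\varpi=0,\qquad d\omega=-K\operatorname{Re}\varpi\wedge\operatorname{Im}\varpi .
\]
These are the structure equations of the oriented orthonormal frame bundle of $\Sigma_K$. By the Frobenius theorem, there is a unique map into this bundle which sends the origin to the standard frame at $z=0$ and pulls back the canonical form and the connection form to $\varpi$ and $\omega$. It is analytic in all variables. Let $V$ be its projection to $\Sigma_K$. In the resulting frame, $dV=\varpi$ and $D=d+i\omega$. Thus \eqref{ansatz} holds, and \eqref{torsion} says that
\[
D_vV_u=D_uV_v=-\tfrac12(\sigma_vV_u+\sigma_uV_v).
\]
This implies \eqref{null}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By \eqref{ansatz} and \eqref{jets}, $t_\tau=1+O_2$ and $t_y=O_2$. So $t=\tau+O_3$, and we may use $(t,y)$ as coordinates near the origin. For $t\le0$, the expansion of $\vartheta$ becomes
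\begin{equation}\label{theta}
\vartheta=(|t|+y^2)(1+o(1))\qquad\text{as }(t,y)\to(0,0).
\end{equation}
By \eqref{areas} and \eqref{ell2}, the derivative of $r$ at fixed $t$ is
\begin{equation}\label{ry}
\frac{\p r}{\p y}\Big|_t=\frac{\alpha\beta\sinh\ell}{2t_\tau}=\frac{\vartheta^2}4\,(1+o(1)).
\end{equation}
Fix a small $\kappa>0$ and let $B=[-\kappa,0]\times[-\kappa,\kappa]$. On $B$, the derivative \eqref{ry} is at least $y^4/8$ and vanishes only at the origin. Also $r=1$ on $y=0$. Hence $(t,y)\mapsto(t,r)$ is a homeomorphism of $B$ onto a set containing $Q$, with $\rho=\kappa^5/40$. Its inverse is smooth on $Q^*$, with bounds on compact subsets that are uniform in $K$. We may therefore regard $V$ as a function of $(t,r)\in Q$.

On $Q^*$ we have $\ell>0$, and \eqref{areas} and \eqref{ell} give $\det(I+S)=\gamma^2$. Thus the functions $\gamma$ and $\sigma$ of our system are those of Lemma \ref{lem:null}. That lemma and Lemma \ref{lem:int} show that $V(t,|x|)$ solves \eqref{SKK}. For small $\kappa$ we have $|V|\le1$ in the coordinate $z$, and $\frac12\le\gamma^2\le2$.

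Finally, solving \eqref{ansatz} for the derivatives in $t$ and $r$, we find
\[
\p_tV=\frac{\sinh a\;e^{i\theta_-}-\sinh b\;e^{i\theta_+}}{\sinh\ell},\qquad
\p_rV=\frac{\cosh b\;e^{i\theta_+}-\cosh a\;e^{i\theta_-}}{\sinh\ell}.
\]
On $B$ we have $|a|\lesssim t^2+y^2\lesssim\vartheta$ and $|a-b|\lesssim\vartheta^2$. The first numerator is therefore $O(\vartheta^2)$, and $\p_tV$ is bounded. The second numerator is $(i+o(1))\vartheta$, so that
\begin{equation}\label{Vr}
\p_rV=\frac{2i+o(1)}{\vartheta}.
\end{equation}
Together with \eqref{theta}, this gives (iii).
\end{proof}

\begin{remark}
At $t=0$, the formulas \eqref{theta}--\eqref{Vr} give $r-1\sim y^5/20$ and $V\sim iy^3/6$. So the final profile has a singularity of the form $|r-1|^{3/5}$.
\end{remark}

\section{Finite-time blow-up in $\R^d$}\label{sec:rd}

The solution of Proposition \ref{prop} is defined only near a sphere. We extend it by cutting off its data at the singular time and solving backward.

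\begin{proof}[Proof of Theorem \ref{thm:blow}]
By \eqref{SK}, a solution with values in a great two-sphere through $p$ is also a solution with values in $\Sph^n$. So we may assume $n=2$.

\medskip
\textbf{Step 1. Extension to all of $\R^d$.}
Let $K=\delta^2$, and let $V$ and $\rho$ be as in Proposition \ref{prop}. Choose smooth functions $\zeta_0,\zeta_1$ of $r$, with values in $[0,1]$ and with compact support in $\{0<|r-1|<\rho\}$, such that
\[
\zeta_1=1\ \text{ for }\ \tfrac\rho8\le|r-1|\le\tfrac{7\rho}8,\qquad\zeta_0=1\ \text{ near }\operatorname{supp}\zeta_1 .
\]
In the coordinate $z$, consider the data
\[
\left(\zeta_0V(0,\cdot),\ \zeta_1\p_tV(0,\cdot)\right)\qquad\text{at }t=0 .
\]
They are smooth on $\R^d$, and they are hyperbolic by \eqref{cut}. By compactness they are admissible, uniformly in $K$.

Theorem \ref{thm:lwp} and Remark \ref{rmk:uniform}, applied backward in time, give a smooth hyperbolic solution $V'$ on $[-T_0,0]\times\R^d$. Here $T_0\le\rho/8$ and all bounds are independent of $K$. After decreasing $T_0$, we may assume $|V'|\le2$ in the coordinate $z$. By uniqueness, $V'$ depends only on $t$ and $r$. By Lemma \ref{lem:fps}, for $-T_0\le t\le0$,
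\[
V'=V\quad\text{if }\ \tfrac{3\rho}8\le|r-1|\le\tfrac{5\rho}8,\qquad\qquad V'=0\quad\text{if }\ |r-1|\ge2\rho .
\]
We can therefore define
\[
W=\begin{cases}V&\text{for }|r-1|\le\rho/2,\\ V'&\text{for }|r-1|\ge\rho/2.\end{cases}
\]
This map is continuous on $[-T_0,0]\times\R^d$. It is a smooth hyperbolic solution of \eqref{SKK} away from $\{t=0,\ r=1\}$, and it vanishes for $r\ge2$. At $t=-T_0$ all its derivatives are bounded uniformly in $K$.

\medskip
\textbf{Step 2. Rescaling.}
Let $\Phi:\Sigma_1\to\Sph^2$ be the isometric embedding given by inverse stereographic projection, with $\Phi(0)=p$. Put $T=T_0\delta$ and
\[
U(t,x)=\Phi\left(\delta\,W\left(\frac{t-T}\delta,\frac{|x|}\delta\right)\right).
\]
The map $z\mapsto\delta z$ from $\Sigma_{\delta^2}$ to $\Sigma_1$ multiplies lengths by $\delta$. Hence $U$ and $W$ have the same matrix $S$ at corresponding points, and $U$ solves \eqref{SK}. The bounds on $W$ at $t=-T_0$ give \eqref{data}. Parts (ii) and (iii) of Proposition \ref{prop}, together with the bounds on $V'$, give \eqref{bounded} and \eqref{rate}.
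\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
We may assume $x_0=0$. Let $p=U_0(0)$. We use the following consequence of scaling. If $0<R\le1$, if $f$ is supported in $\{|x|\le4R\}$, and if $|\nabla^kf|\lesssim R^{m-k}$ for all $k\ge0$, then
\begin{equation}\label{scal}
\norm{f}_{H^{q}}\lesssim R^{\frac d2+m-q}\qquad(q\ge0).
\end{equation}

\medskip
\textbf{Step 1. Flattening the data.}
Let $\zeta:\R^d\to[0,1]$ be smooth, with $\zeta=0$ for $|x|\le1$ and $\zeta=1$ for $|x|\ge2$. Let $R>0$ be small. Define $U_0'=U_0$ for $|x|\ge2R$. For $|x|\le2R$, define $U_0'=\zeta(x/R)\,U_0$ in stereographic coordinates centred at $p$. Put $U_1'=\zeta(x/(2R))\,U_1$.

Wherever $U_1'\ne0$, the maps $U_0'$ and $U_0$ agree. So $(U_0',U_1')$ is admissible by \eqref{cut}. It equals $(p,0)$ for $|x|\le R$, and it equals $(U_0,U_1)$ for $|x|\ge4R$. Moreover,
\[
|\nabla^k(U_0'-U_0)|\lesssim R^{1-k},\qquad|\nabla^k(U_1'-U_1)|\lesssim R^{-k}\qquad(k\ge0).
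\]
By \eqref{scal}, the difference of the data is $O(R^{\frac d2+1-s})$ in $H^s\times H^{s-1}$. We fix $R<\epsilon/4$ so small that this modification contributes at most $\epsilon/2$ to the first estimate of the theorem.

Let $U'$ be the solution with data $(U_0',U_1')$, defined on $[0,T']\times\R^d$ by Theorem \ref{thm:lwp}. By Lemma \ref{lem:fps}, $U'=p$ for $|x|\le R-t$.

\medskip
\textbf{Step 2. Inserting the singular solution.}
Choose $\delta$ so small that $T=T_0\delta<\min(T',\epsilon)$ and $(3+T_0)\delta\le R$. Let $U^\delta$ be the solution given by Theorem \ref{thm:blow}. For $0\le t<T$, both $U^\delta$ and $U'$ equal $p$ on $\{2\delta\le|x|\le3\delta\}$. Hence
\[
\tilde U=\begin{cases}U^\delta&\text{for }|x|\le3\delta,\\ U'&\text{for }|x|\ge2\delta\end{cases}
\]
is a smooth hyperbolic solution on $[0,T)\times\R^d$, and it satisfies \eqref{bounded} and \eqref{rate}. By Lemma \ref{lem:fps}, it is the only $C^2$ solution with its data.

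By \eqref{data} and \eqref{scal}, these data differ from $(U_0',U_1')$ by $O(\delta^{\frac d2+1-s})$ in $H^s\times H^{s-1}$, and the first components differ by $O(\delta)$ in $L^\infty$. The first estimate of the theorem therefore holds for small $\delta$. In both steps the changes in $\nabla U_0$ and $U_1$ are bounded independently of $R$ and $\delta$, which gives the second estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In Theorem \ref{thm:dense}, the first derivatives of the data are bounded independently of $\epsilon$, and they are changed only in a ball of radius $\epsilon$. So the energy of the data changes by $O(\epsilon^d)$. For $\epsilon<2$, the maps $\tilde U_0$ and $U_0$ are nowhere antipodal, so they are homotopic through maps that agree outside this ball.

Every pair $(U_0,0)$ in which $U_0$ is smooth with bounded derivatives is admissible. We apply the theorem with $U_0$ a smooth representative of the homotopy class for (i), a constant for (ii), and the static solution for (iii).
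\end{proof}

\end{document}
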